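\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Db}{\mathcal Db}
\newcommand{\rhom}{R\mathcal Hom}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\chv}{char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{Propagation in Gevrey classes for arbitrary hyperbolic systems}
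\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Kashiwara and Schapira \cite{KS79,KS90} proved that the hyperfunction solutions of a coherent $\D$-module propagate in every codirection which is hyperbolic for its characteristic variety. D'Agnolo and Schapira \cite{DS}, and later Jubin and Schapira \cite{JS}, deduced global existence theorems on causal manifolds. Their arguments work in any class of functions for which this bound on the micro-support holds. For distributions it fails in general. In \cite[\S3.2]{DS} it is taken as a hypothesis, and the authors ask when it is satisfied. The recent survey \cite{Sch} still treats general systems only in hyperfunctions.

We prove that the bound holds for \emph{every} coherent $\D$-module, in Gevrey functions and in ultradistributions of order $s<r/(r-1)$. Here $r\geq2$ bounds the multiplicity of the characteristic cycle. The system may be overdetermined, its characteristic variety may have any singularities, and no Levi condition is imposed. For Gevrey functions the range of $s$ is optimal. It follows that the Cauchy problem for a hyperbolic system is well posed in these classes, both locally and on globally hyperbolic spacetimes.

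For one equation, this is the analytic-coefficient case of Bronshtein's theorem \cite{Br}. See also \cite{Tr}, and \cite{Kaj,KW} for square systems and microlocal versions. For general $\D$-modules, the closest results we know are those of D'Agnolo and Tonin \cite{DT} in distributions and of Yamazaki \cite{Ya} in Gevrey classes. Both assume a regularity or irregularity condition along a smooth regular involutive manifold. Overdetermined systems with constant coefficients can be treated by Fourier analysis; see \cite{BG} and its references.

The proof does not use any hyperbolic equation satisfied by the unknowns. On each small cell of phase space, we find an operator which is elliptic along a complex contour and which acts on the solution complex as a map homotopic to zero. The operator changes from cell to cell. Gluing the homotopies costs only a power of the frequency, and an iteration turns the resulting parametrix into exact solutions. The weights and symbol classes come from Bronshtein and Kajitani. The use of generic projections to bound an ideal from below is borrowed from Ji, Koll\'ar and Shiffman \cite{JKS}.

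\section{Statement of the results}

\subsection{Hyperbolic codirections}

Let $M$ be a real analytic manifold of dimension $n$, $X$ a complexification of $M$, and $\M$ a coherent $\D_X$-module. We use the notations of \cite{KS90}, and set
$$\chv_M(\M)=T^*M\cap C_{T^*_MX}(\chv(\M)).$$
This is a closed symmetric cone of $T^*M$. A covector outside it is called \emph{hyperbolic} for $\M$. By \cite[Proposition~6.2.4]{KS90}, and since $\chv(\M)$ is $\C^\times$-conic, $(x_0;\theta)$ is hyperbolic if and only if there is $\delta_0>0$ such that, in local coordinates, for all $A>0$ and $\xi,\vartheta\in\R^n$,
\begin{equation}\label{hyp}
\left.\begin{array}{l}|z-x_0|<\delta_0,\quad|\im z|\,|\xi|<\delta_0A,\\ |\vartheta-A\theta|<\delta_0A\end{array}\right\}\ \Longrightarrow\ (z;\xi-i\vartheta)\notin\chv(\M).
\end{equation}

\subsection{Multiplicity}

Let $T_k\M$ be the subsheaf of those sections which generate a module whose characteristic variety has dimension at most $k$. It is a coherent submodule. The quotient $T_k\M/T_{k-1}\M$ is \emph{pure} of dimension $k$: each of its non-zero coherent submodules has a characteristic variety of dimension $k$ (see \cite[Chapter~2]{Ka03}).

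\begin{definition}
The \emph{multiplicity} of $\M$ at $p\in T^*X$ is the largest of the multiplicities at $p$ of the characteristic cycles of the modules $T_k\M/T_{k-1}\M$. We say that $\M$ has \emph{multiplicity at most $r$ along $M$} if this number is at most $r$ at each point of $T^*_MX$ outside the zero-section.
\end{definition}

The multiplicity is bounded over any compact subset of $M$. For $\M=\D_X/\D_XP$, it is the order of vanishing at $p$ of the principal symbol of $P$.

\subsection{Gevrey classes}

For $s>1$, let $\G^s_M$ be the sheaf of functions satisfying locally $|\partial^\alpha u|\leq C^{|\alpha|+1}\alpha!^s$ for some $C$. Let $\Db^{(s)}_M$ be the sheaf of ultradistributions of Beurling type and order $s$ (see \cite{Ko}). Its test functions are those satisfying $|\partial^\alpha\phi|\leq C_hh^{|\alpha|}\alpha!^s$ for every $h>0$. It contains the distributions and is contained in the hyperfunctions. Both sheaves are soft $\D_X|_M$-modules.

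In all that follows, $r$ is an integer and
$$r\geq2,\qquad 1<s<\frac r{r-1},\qquad \F_M=\G^s_M\ \text{ or }\ \F_M=\Db^{(s)}_M.$$

\subsection{Propagation theorems}

\begin{theorem}\label{main}
Let $\M$ be a coherent $\D_X$-module of multiplicity at most $r$ along $M$.
\begin{itemize}
\item[(i)] One has $SS\bigl(\rhom_{\D_X}(\M,\F_M)\bigr)\subset\chv_M(\M)$.
\item[(ii)] If $t$ is a real analytic function, $t(x_0)=0$ and $dt(x_0)$ is hyperbolic for $\M$, then
$$\rhom_{\D_X}(\M,\Gamma_{\{t\geq0\}}\F_M)_{x_0}=0.$$
\end{itemize}
\end{theorem}

The functor $\Gamma_{\{t\geq0\}}$ in (ii) is not derived. In degrees $0$ and $1$, (ii) has a classical meaning. Let $Pu=f$ be a system presenting $\M$, and let $f$ be a germ of class $\F$ which vanishes for $t<0$ and satisfies the compatibility conditions. Then there is a unique germ of solution of class $\F$ which vanishes for $t<0$.

\begin{theorem}\label{cauchy}
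Let $\M$ be as above and let $t\colon M\to\R$ be real analytic. Assume that $dt$ is non-zero and hyperbolic for $\M$ at each point of $N=\{t=0\}$. Let $Y\subset X$ be a complexification of $N$, and $\M_Y$ the induced system. There is a natural isomorphism
$$\rhom_{\D_X}(\M,\F_M)|_N\simeq\rhom_{\D_Y}(\M_Y,\F_N).$$
For Gevrey functions it is given by restriction to $N$.
\end{theorem}

\begin{remark}
On a relatively compact open set, both theorems apply to an arbitrary coherent module as soon as $s$ is close enough to $1$. For multiplicity one they give the range $s<2$, which we do not claim to be the best.
\end{remark}

\begin{remark}
For $\F=\G^s$, Theorem~\ref{main}~(i) fails whenever $s\geq r/(r-1)$. Consider the classical example $P=\partial_t^r-\partial_x^{r-1}$ on $\R^2$. It has multiplicity $r$, and $dt$ is hyperbolic. On $\{t<0\}$, the function
$$u=\sum_{j\geq0}\exp\bigl(i2^jx+(i2^j)^{1-1/r}t\bigr)$$
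is a solution of class $\G^{r/(r-1)}$. Let $\phi(x)$ be a test function of integral $1$ with small support. As $t\to0^-$, the integral $\int u\,\phi\,e^{-i2^jx}dx$ tends to $\sum_l\hat\phi(2^j-2^l)$, and this tends to $1$ as $j\to\infty$. By the Riemann--Lebesgue lemma, $u$ has no continuous extension near the origin. Adding variables $y_k$ and equations $\partial_{y_k}u=0$ gives overdetermined examples.
\end{remark}

\section{Proof of the results}

We set $\kappa=1/s$, so that
\begin{equation}\label{kappa}
\kappa>1/2,\qquad r(1-\kappa)<1.
\end{equation}
On $\R^n$ we write $t=x_1$, $\theta=dt$, $D=-i\partial$ and $\hat u(\zeta)=\int e^{-ix\cdot\zeta}u\,dx$. We use a large parameter $\mu$, and set
$$\jx=(\mu^2+|\xi|^2)^{1/2}.$$
Constants never depend on $\mu$.

\subsection{Review on Gevrey classes}

Fix $\sigma$ with $1<\sigma<s$. A \emph{cut-off} is a compactly supported function of class $\G^\sigma$. A family of cut-offs is \emph{bounded} if the supports lie in a fixed compact set and one of the norms $\sum_\alpha h^{|\alpha|}\alpha!^{-\sigma}\sup|\partial^\alpha a|$, $h>0$, is bounded. These norms are submultiplicative. Call $b\in\R$ \emph{admissible} if $b>0$ when $\F=\G^s$, and if $b<0$ when $\F=\Db^{(s)}$.

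We use the following results of Komatsu \cite{Ko}; for (c) see also \cite{Bru}. Set $H_u(\eta)=\sup_{x\in\supp u}x\cdot\eta$.

\begin{itemize}
\item[(a)] A cut-off satisfies $|\hat a(\zeta)|\leq C\exp(H_a(\im\zeta)-c|\zeta|^{1/\sigma})$ with $c>0$, uniformly in a bounded family.
\item[(b)] A compactly supported section $u$ of $\F$ satisfies
$$|\hat u(\zeta)|\leq C\exp(H_u(\im\zeta)-b|\zeta|^\kappa)$$
for some admissible $b$. Conversely, a compactly supported $u$ with $e^{b|\xi|^\kappa}\hat u\in L^2$ for an admissible $b$ is a section of $\F$. For a test function $u$ of $\Db^{(s)}$, the estimate holds for every $b>0$, and $C$ is a continuous seminorm of $u$.
\item[(c)] (Borel's theorem.) Functions $u_j$ on a hyperplane $\{t=t_0\}$ satisfying locally $|\partial^\alpha u_j|\leq C^{j+|\alpha|+1}(j+|\alpha|)!^s$ are the traces $\partial_t^ju|_{t=t_0}$ of a section $u$ of $\G^s$.
\end{itemize}

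For a compactly supported ultradistribution $u$, set
$$\|u\|_{\mu,b}=\bigl\|e^{b\jx^\kappa}\hat u(\xi-i\mu\theta)\bigr\|_{L^2}.$$
Note that $\hat u(\xi-i\mu\theta)$ is the Fourier transform of $e^{-\mu t}u$, and that
\begin{equation}\label{sub}
|\langle\xi+\eta\rangle^\kappa-\jx^\kappa|\leq|\eta|^\kappa.
\end{equation}
Since $\kappa<1/\sigma$, (a) and Young's inequality show that multiplication by a cut-off is bounded for $\|\cdot\|_{\mu,b}$, uniformly in $\mu$. In particular, $\|\cdot\|_{\mu,b}$ and $\|\cdot\|_{\mu+1,b}$ are uniformly equivalent on sections supported in a fixed compact set. In the same way, if a cut-off $a$ is supported in $\{t\leq T\}$,
\begin{equation}\label{unweight}
\|au\|_{0,b}\leq Ce^{\mu T+|b|\mu^\kappa}\|u\|_{\mu,b}.
\end{equation}

\subsection{Review on symbols}

A symbol will be a family of functions $a(x,\xi)$, indexed by $\mu\geq\mu_0$ and by other parameters. All estimates are uniform in the parameters, and no regularity in them is required. The classes $S^k\subset\Sigma^k$ are defined by
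\begin{align*}
S^k&:\quad|\partial_x^\alpha\partial_\xi^{\alpha'}a|\leq C_{\alpha\alpha'}\jx^{k-|\alpha'|},\\
\Sigma^k&:\quad|\partial_x^\alpha\partial_\xi^{\alpha'}a|\leq C_{\alpha\alpha'}\jx^{k+(1-\kappa)|\alpha|-\kappa|\alpha'|}.
\end{align*}
A symbol is \emph{negligible} on a set if it satisfies these estimates there for all $k$. We then write $a\equiv0$ on that set.

Since $\kappa>1/2$, the usual calculus applies, uniformly in $\mu$ (see \cite[\S\S18.4--18.6]{Ho}). If $a\in\Sigma^k$, then $\|\Op(a)w\|_{L^2}\leq C\|\langle D\rangle^kw\|_{L^2}$. The symbol of a product is
$$a\#b\sim\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha a\,D_x^\alpha b,$$
where each term gains $(2\kappa-1)|\alpha|$ orders. Modulo negligible symbols, this product is local. Hence, for $U\subset\R^n$ open, the symbols of class $\bigcup_k\Sigma^k$ on $U\times\R^n$, modulo negligible ones, form a ring $\mathcal A(U)$.

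\subsection{An inequality for analytic sheaves}

\begin{lemma}\label{loj}
Let $\mathcal N$ be a coherent analytic sheaf near $p\in\C^\nu$, with support $V$, and let $P_i$ be finitely many generators of its annihilator. Assume that all associated primes of $\mathcal N_p$ have the same dimension $k<\nu$, and that $\mathcal N_p$ has multiplicity $e\leq r$. Let $c_0>0$. There are a neighborhood $W$ of $p$ and a constant $C$ with the following property.

If $w\in W$, $0<\gamma\leq1$ and $\dist(w,V)\geq c_0\gamma$, there are polynomials $G_i$ of degree at most $r$, with coefficients bounded by $C$, such that $F=\sum G_iP_i$ satisfies
\begin{equation}\label{jet}
F(w)=\gamma^r,\qquad|\partial^\alpha F(w)|\leq C\gamma^{r-|\alpha|}\quad(|\alpha|\leq r).
\end{equation}
\end{lemma}

\begin{proof}
It is enough to find holomorphic $G_i$, bounded on a fixed neighborhood of $\overline W$, and to replace them by their Taylor polynomials at $w$. If $\mathcal N_p=0$, take $F=\gamma^r$. Otherwise $p\in V$, so that $\gamma$ is small when $W$ is small.

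(1) Choose a surjective linear map $\Pi_0=(\pi_0,\ell_0)\colon\C^\nu\to\C^k\times\C$ such that $\ker\pi_0$ meets the tangent cone of $V$ at $p$ only at $0$. Let $\Pi=(\pi,\ell)$ range over a small ball $B$ of linear maps around $\Pi_0$. Pull $\mathcal N$ back to $B\times\C^\nu$. Near $(\Pi_0,p)$, it is finite over $B\times\C^k$ through the map $(\Pi,v)\mapsto(\Pi,\pi v)$. Its direct image has rank $e$, and is torsion free by the hypothesis on the associated primes.

Let $\chi(\Pi,y,T)$ be the characteristic polynomial of multiplication by $\ell$ on this direct image. It is monic of degree $e$ in $T$, with holomorphic coefficients. By the Cayley--Hamilton theorem, $F_\Pi(v)=\chi(\Pi,\pi v,\ell v)$ annihilates $\mathcal N$. Hence
$$F_\Pi=\sum G_i(\Pi,\cdot)P_i,$$
with $G_i$ holomorphic in all variables. There is a small compact neighborhood $V_0$ of $p$ in $V$ such that, for $v$ near $p$, $F_\Pi(v)=0$ implies $\Pi v\in\Pi(V_0)$. If $\pi_0v_0=0$ and $\ell_0v_0=1$, the derivative of order $e$ of $F_{\Pi_0}$ along $v_0$ equals $e!$. After shrinking $B$, the same derivative of $F_\Pi$ has modulus at least $1/2$ near $p$.

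(2) We claim that there is $c_1>0$ such that, for each $w$ and $\gamma$ as in the statement, some $\Pi\in B$ satisfies
$$|\Pi(v-w)|\geq c_1\gamma\quad\text{for all }v\in V_0.$$
Set $R_j=2^jc_0\gamma$ for $j\geq0$, and $\eta=c_1\gamma$ with $c_1<c_0$. We use Lelong's monotonicity of the volume of analytic sets (see \cite[\S15]{Ch}). The volume of $V$ in a small ball of radius $R$ is at most $CR^{2k}$, and is at least $cR^{2k}$ if the center lies on $V$. So the set $V_0\cap\{R_j\leq|v-w|<2R_j\}$ is covered by $C(R_j/\eta)^{2k}$ balls of radius $\eta$ centered on it. For each center $v$, the set of $\Pi\in B$ with $|\Pi(v-w)|\leq C\eta$ has measure at most $C'(\eta/R_j)^{2k+2}$. The maps $\Pi$ for which the claim fails therefore form a set of measure at most
$$C''\sum_j(\eta/R_j)^2\leq2C''(c_1/c_0)^2.$$
For small $c_1$, this is less than the measure of $B$.

(3) Fix such a $\Pi$. For a fixed small $c_2>0$, the function $g(v)=F_\Pi(w+c_2\gamma v)$ has no zero in the unit ball. Let $m_*$ be the supremum of $|g|$ on that ball. By (1) and Cauchy's inequalities, $m_*\geq c\gamma^e$. On the ball of radius $2$, $g$ differs from a polynomial of degree $e$ by $O(\gamma^{e+1})=O(m_*)$. Hence $|g|\leq Cm_*$ there.

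The functions $g/m_*$ thus form a normal family on the ball of radius $2$, with no zero limit. By Hurwitz's theorem, $|g(0)|\geq c\,m_*$. Since $e\leq r$, the factor $\gamma^r/F_\Pi(w)$ is bounded. By Cauchy's inequalities, $F=\gamma^rF_\Pi/F_\Pi(w)$ satisfies \eqref{jet}.
\end{proof}

\subsection{Operators homotopic to zero}\label{sec:hom}

From here to the end of \S\ref{sec:exact}, we work near the origin of $\R^n$. We assume that $\M$ is pure, that it has multiplicity at most $r$ along $M$, and that $(0;\theta)$ is hyperbolic.

A pure $\D_{X,0}$-module has a good filtration whose graded module is pure, that is, whose associated primes all have the same dimension (see \cite[Theorem~A:IV.4.11]{Bj}). Fix such a filtration, and let $I\subset\mathcal O_{X,0}[\zeta]$ be the annihilator of $\gr\M_0$.

\begin{proposition}\label{ann}
There are constants $\delta_1\in(0,1/2]$ and $C$, and finitely many $q_i\in I$, homogeneous of the same degree $m$, with the following property. Let $x\in\R^n$, $\zeta=\xi-i\vartheta$, $A$ and $\gamma$ satisfy
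$$|x|\leq\delta_1,\quad\tfrac12\leq|\zeta|\leq4,\quad|\vartheta-A\theta|\leq\delta_1A,\quad0<\gamma\leq\min(A,1).$$
Then there is a vector $\bc$ with $|\bc|\leq C$ such that $q=\sum\bc_iq_i$ satisfies \eqref{jet} at $w=(x,\zeta)$.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the analytic sheaf on $T^*X$ associated with $\gr\M$. Its support is $\chv(\M)$ and its cycle is the characteristic cycle. By flatness, its stalks over $0$ are pure, and their annihilators are generated by homogeneous generators $P_i$ of $I$.

Take $\delta_1=\min(\delta_0,1)/2$. By \eqref{hyp} there is $c_0>0$ such that $\dist(w,\chv(\M))\geq c_0A$ for all $w$ as in the statement. Consider the compact set of points $(0,\zeta)$ with $\frac12\leq|\zeta|\leq4$ and $|\vartheta-A\theta|\leq\delta_1A$ for some $A\geq0$. Its characteristic points have $A=0$, so they are real and have multiplicity at most $r$. Lemma~\ref{loj} thus applies at every point of this set. By compactness, after decreasing $\delta_1$, it provides $F=\sum G_iP_i$ with uniform bounds for every $w=(x,\zeta_*)$ as in the statement.

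Set $m=r+\max\deg P_i$ and $\ell(\zeta)=\zeta\cdot\bar\zeta_*/|\zeta_*|^2$, and define
$$q(z,\zeta)=\ell(\zeta)^mF\bigl(z,\zeta/\ell(\zeta)\bigr).$$
Since $\ell(\zeta_*)=1$, the chain rule shows that $q$ also satisfies \eqref{jet}. It is a combination, with bounded coefficients, of the elements $z^\alpha\zeta^{\alpha'}P_i$ with $|\alpha|\leq r$ and $|\alpha'|+\deg P_i=m$. We take these as the $q_i$.
\end{proof}

Choose a finite filtered free resolution of $\M$ near $0$ whose graded complex resolves $\gr\M_0$. Then $\rhom_{\D_X}(\M,\F_M)$ is represented by a bounded complex $\mathcal C$ of finite sums of copies of $\F_M$. We write its differential $d$ as a single square matrix of analytic differential operators. There are integers $m_k$ such that the entry $d_{kl}$ has order at most $m_k-m_l$.

Multiplication by $q_i$ on the graded resolution lifts the zero map, so it is homotopic to zero. Lifting a homotopy, we get a matrix $H_i$ of differential operators, of degree $-1$ in the complex, such that
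\begin{equation}\label{Q}
Q_i:=dH_i+H_id,\qquad\operatorname{ord}\bigl((Q_i)_{kl}-\delta_{kl}\,q_i(x,D)\bigr)\leq m-1+m_k-m_l.
\end{equation}

\subsection{Conjugation}

Fix $\varepsilon>0$ and set
$$\omega=\varepsilon\jx^\kappa,\qquad\gamma=\omega/\jx,\qquad\zeta(\xi)=\xi-i\omega\theta,\qquad J=1-i\partial_{\xi_1}\omega.$$
Then $|\nabla\omega|\leq\gamma$. We take $\mu$ so large that $\gamma$ is small. For $|\beta|\leq1$, define $E=E_\beta$ and $E'$ by
$$\widehat{Eu}(\xi)=e^{\beta\omega}\hat u(\zeta(\xi)),\qquad E'w=(2\pi)^{-n}\int e^{ix\cdot\zeta(\xi)-\beta\omega}\hat w(\xi)J\,d\xi.$$
Here $u$ is a compactly supported section of $\Db^{(s)}$, and $e^{-C|\xi|^\kappa}\hat w\in L^2$ for some $C$. By (b), the integral converges when paired with a test function, and defines a section of $\Db^{(s)}$. Shifting the contour in $\zeta_1$ in Parseval's formula gives
$$E'Eu=u.$$
Moreover $D^\alpha E'=E'\zeta(D)^\alpha$.

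\begin{lemma}\label{conj}
Let $a$ range over a bounded family of cut-offs. Then $EaE'=\Op(\tilde a)$ on Sobolev spaces, where $\tilde a\in S^0$. One has $\tilde a\equiv0$ outside $\supp a$, and $\tilde a\equiv1$ on any open set where $a=1$. With $k_0=\min(1,(r+1)(1-\kappa))$,
\begin{equation}\label{exp}
\tilde a-J\sum_{j\leq r}\frac1{j!}(\nabla\omega\cdot D_x)^j\bigl((\beta-t)^ja\bigr)\in S^{-k_0}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\Delta=\omega(\xi+\eta)-\omega(\xi)$ and
$$\Phi(\eta,h)=\int e^{-iy\cdot\eta+(\beta-y_1)h}a(y)\,dy.$$
On the Fourier side, the kernel of $EaE'$ from $\xi$ to $\xi+\eta$ is $(2\pi)^{-n}J(\xi)\Phi(\eta,\Delta)$. So its symbol is
$$\tilde a(x,\xi)=(2\pi)^{-n}J(\xi)\int e^{ix\cdot\eta}\Phi(\eta,\Delta)\,d\eta.$$
By \eqref{sub}, $|\Delta|\leq\varepsilon|\eta|^\kappa$. By (a), each $\partial_h^j\Phi(\eta,h)$ decreases faster than any power of $\eta$, uniformly for $|h|\leq\varepsilon|\eta|^\kappa$.

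Say that $B(\eta,\xi)$ has order $k$ if $|\partial_\xi^\alpha B|\leq C_\alpha\jx^{k-|\alpha|}(1+|\eta|)^{C_\alpha}$ for all $\alpha$. By Taylor's formula and Peetre's inequality, $\Delta$ has order $\kappa-1$. Its difference with its Taylor polynomial of degree $l-1$ in $\eta$ has order $\kappa-l$.

Now expand $\Phi(\eta,\Delta)$ in powers of $\Delta$. The remainder after $l$ terms contributes an element of $S^{l(\kappa-1)}$ to $\tilde a$. In the term $\Delta^j\partial_h^j\Phi(\eta,0)/j!$, the function $\partial^j_h\Phi(\eta,0)$ is the Fourier transform of $(\beta-t)^ja$. Replacing $\Delta$ by its Taylor polynomials in $\eta$, we see that modulo any $S^{-k}$, the symbol $\tilde a$ is a differential operator in $x$ applied to $a$. Hence $\tilde a\in S^0$, and $\tilde a\equiv0$ outside $\supp a$. Taking $l=r+1$ and replacing $\Delta$ by $\nabla\omega\cdot\eta$, with an error of order $\kappa-2<-1$, gives \eqref{exp}.

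Finally, $E'E=1$ gives $\tilde a\#\tilde a=\widetilde{a^2}$. Where $a=1$, we thus have $\tilde a\#\tilde a\equiv\tilde a$, and $\tilde a-1$ has negative order by \eqref{exp}. So $\tilde a\equiv1$ there.
\end{proof}

\subsection{A microlocal contraction}

Let $U=\{|x|<\delta\}$, with $\delta\leq\delta_1$ small. Let $\psi$ be a real cut-off supported in $U$ whose derivatives of order at most $r+1$ have norm at most $\delta_1$. The parameters of our symbols will be $\mu$, $\beta\in[-5\delta,5\delta]$ and $\varsigma\in[0,1]$. Set
$$\varphi=-t+\varsigma\psi.$$

Fix a cut-off $\chi_0$ equal to $1$ near $\overline U$. For an analytic differential operator $P$ defined near $\supp\chi_0$, write
$$\chi_0e^{\mu\varphi}Pe^{-\mu\varphi}=\chi_0P(x,D+i\mu\,d\varphi)=\sum_{j+|\alpha|\leq\operatorname{ord}P}\mu^ja_{j\alpha}D^\alpha.$$
The $a_{j\alpha}$ form a bounded family of cut-offs. Composing with $E$ on the left and $E'$ on the right, we get the operator with symbol
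$$\tilde P=\sum\mu^j\tilde a_{j\alpha}\,\zeta(\xi)^\alpha\in S^{\operatorname{ord}P}.$$
By Lemma~\ref{conj} and the identity $E'E=1$, the map $P\mapsto\tilde P$ is a ring homomorphism to $\mathcal A(U)$. In particular $\tilde d\#\tilde d=0$ in $\mathcal A(U)$.

The \emph{cell} of radius $\rho$ with center $(x_*,\xi_*)\in U\times\R^n$ is the set
$$\{(x,\xi)\in U\times\R^n\colon|x-x_*|<\rho\gamma_*,\ |\xi-\xi_*|<\rho\omega_*\},$$
where $\gamma_*=\gamma(\xi_*)$ and $\omega_*=\omega(\xi_*)$.

\begin{lemma}\label{ell}
There are $\rho,\delta_2>0$, independent of $\varepsilon$ and $\psi$, such that the following holds for $\delta\leq\delta_2$ and large $\mu$. For each cell of radius $\rho$, there is a vector $\bc$, bounded independently of the cell, such that for $Q=\sum\bc_iQ_i$ the matrix
\begin{equation}\label{norm}
\bigl(\gamma_*^{-r}\jx^{-m-m_k+m_l}\,\tilde Q_{kl}\bigr)_{k,l}
\end{equation}
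is within $1/2$ of the identity on the cell. It satisfies the estimates of $\Sigma^0$ there, uniformly in the cell.
\end{lemma}

\begin{proof}
Set
$$Z(x,\xi)=\frac{\zeta(\xi)+i\mu\,d\varphi(x)}{\jx}=\frac{\xi-i\bigl((\omega+\mu)\theta-\varsigma\mu\,d\psi\bigr)}{\jx}.$$
This is a vector of symbols in $S^0$, and $\frac12\leq|Z|\leq4$. At the center of the cell, apply Proposition~\ref{ann} with $\zeta=Z$, $A=(\omega+\mu)/\jx$ and $\gamma=\gamma_*$. It gives $\bc$ and $q$. Set $p(x,\xi)=q(x,Z(x,\xi))$.

On a cell of radius $\rho\leq1$, the point $(x,Z)$ moves by $O(\rho\gamma_*)$. All derivatives of $q$ are bounded. So \eqref{jet} and Taylor's formula give $|\partial^\alpha q|\leq C_\alpha\gamma_*^{r-|\alpha|}$ at these points, for every $\alpha$. It follows that $\gamma_*^{-r}p$ satisfies the estimates of $\Sigma^0$ on the cell, and that
$$|p-\gamma_*^r|\leq C_1\rho\gamma_*^r,\qquad|\partial_x^\alpha p|\leq C_1\gamma_*^{r-|\alpha|}\quad(|\alpha|\leq r).$$
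The constant $C_1$ does not depend on $\varepsilon$, $\delta$ or $\psi$.

By \eqref{Q} and \eqref{exp}, the matrix \eqref{norm} is the sum of the scalar
$$\gamma_*^{-r}J\sum_{j\leq r}\frac1{j!}(\nabla\omega\cdot D_x)^j\bigl((\beta-t)^jp\bigr)$$
and of $\gamma_*^{-r}$ times a matrix in $S^{-k_0}$. By \eqref{kappa}, $k_0>r(1-\kappa)$. So the second part satisfies the estimates of $\Sigma^0$ and tends to $0$ as $\mu\to\infty$.

On the cell, $|\nabla\omega|\leq2\gamma_*$ and $|\beta-t|\leq6\delta$. Hence the terms with $j\geq1$ in the first part are bounded by $C_2(\delta+\gamma_*)$, where $C_2$ depends only on $C_1$, $n$ and $r$. Also $J=1+O(\gamma_*)$. We choose $\rho$ and $\delta_2$ small, and then $\mu$ large.
\end{proof}

\begin{proposition}\label{contr}
If $\delta\leq\delta_2$, there is a matrix $K$ over $\mathcal A(U)$, of degree $-1$ in the complex, such that $\tilde d\#K+K\#\tilde d=1$.
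\end{proposition}

\begin{proof}
Left multiplication by $\tilde d$ on columns defines a bounded complex of finite free right $\mathcal A(U)$-modules. Such a complex is contractible if it is exact. Let us prove exactness.

The metric $\gamma^{-2}dx^2+\omega^{-2}d\xi^2$ is slowly varying. By \cite[Lemma~18.4.4]{Ho}, there are cells $B_\nu$ of radius $\rho$ such that the cells of radius $\rho/4$ with the same centers cover $U\times\R^n$. They can be divided into a bounded number of families, indexed by $j$, so that the doubled cells $2B_\nu$ in each family are disjoint. Let $W_j$ be the union of the cells $\frac12B_\nu$ of family $j$. There is a partition of unity $1=\sum_j\phi^j$ in $\Sigma^0$ with $\supp\phi^j\subset W_j$.

For each $j$, choose a vector $\bc^j$ of symbols in $\Sigma^0$ which, on each $B_\nu$ of family $j$, equals the constant vector given by Lemma~\ref{ell}. Set
$$H^j=\sum_i\bc^j_i\#\tilde H_i,\qquad Q^j=\tilde d\#H^j+H^j\#\tilde d.$$
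Then $Q^j$ commutes with $\tilde d$. On $B_\nu$ the $\bc^j_i$ are constant, so $Q^j\equiv\sum\bc^j_i\tilde Q_i$ there.

By Lemma~\ref{ell}, on these cells the $(k,l)$ entry of $Q^j$ has order $m-r(1-\kappa)+m_k-m_l$. The $(k,l)$ entry of its pointwise inverse has order $r(1-\kappa)-m+m_k-m_l$. The usual parametrix construction therefore gives a matrix $G^j$ over $\mathcal A(U)$, of degree $0$ in the complex, such that
$$G^j\#Q^j\equiv Q^j\#G^j\equiv1\quad\text{on }W_j.$$

Let $y$ be a column with $\tilde d\#y=0$, and set $y^j=G^j\#y\#\phi^j$. Both $y^j$ and $\tilde d\#y^j$ are supported in $\supp\phi^j$. Hence $Q^j\#y^j=y\#\phi^j$, and
$$\tilde d\#y^j=G^j\#Q^j\#\tilde d\#y^j=G^j\#\tilde d\#y\#\phi^j=0.$$
It follows that $y\#\phi^j=Q^j\#y^j=\tilde d\#H^j\#y^j$. Summing over $j$, we find that $y$ is a coboundary.
\end{proof}

The order of $K$ may be large. The next step only uses that it is finite.

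\subsection{Approximate solutions}

In this subsection, cochains have coefficients in $\Db^{(s)}$.

\begin{proposition}\label{approx}
Let $U=\{|x|<\delta\}$ with $\delta$ small enough. There are $c>0$ and cut-offs $\chi,\chi_1$ supported in $U$, with $\chi_1=1$ near $0$, which have the following property. For each $b\neq0$ there are $b'$ of the same sign, $C$ and $\mu_0$ such that, if $\mu\geq\mu_0$ and $f$ is a cochain on $U$ for which the right-hand sides below are finite, there is a cochain $u$ of degree one less with
\begin{align*}
\|\chi_1u\|_{\mu,b'}&\leq C\|\chi f\|_{\mu,b},\\
\|\chi_1(f-du)\|_{\mu,b'}&\leq Ce^{-c\mu}\|\chi f\|_{\mu,b}+C\|\chi\,df\|_{\mu,b}.
\end{align*}
\end{proposition}

\begin{proof}
(1) Choose cut-offs $\chi_1,\psi,\chi_2,\chi$ supported in $U$ such that $\chi_1=1$ near $0$ and
$$\psi=2c\text{ near }\supp\chi_1,\quad\chi_2=1\text{ near }\supp\psi,\quad\chi=1\text{ near }\supp\chi_2.$$
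For small $c>0$, $\psi$ satisfies the bounds required above. These choices do not depend on $b$.

For $v$ supported in $\supp\chi$, we have
\begin{equation}\label{compare}
C^{-1}\|v\|_{\mu,\varepsilon(\beta-\delta)}\leq\|E_\beta e^{-\mu t}v\|_{L^2}\leq C\|v\|_{\mu,\varepsilon(\beta+\delta)}.
\end{equation}
Indeed, let $a$ be a cut-off supported in $U$ and equal to $1$ near $\supp\chi$. Put $v_1=e^{-\mu t}v$, so that $v_1=av_1=aE'Ev_1$. Then $\hat v_1(\zeta(\xi))$ is obtained from $\hat v_1(\xi')$ through the kernel $\hat a(\zeta(\xi)-\xi')$. Conversely, $\hat v_1(\xi')$ is obtained from $\hat v_1(\zeta(\xi))$ through the kernel $\hat a(\xi'-\zeta(\xi))J$. By (a), both kernels are bounded by $C\exp(\delta\omega(\xi)-c'|\xi-\xi'|^{1/\sigma})$. Now \eqref{sub} and Young's inequality give \eqref{compare}.

Take $\beta_0=5\delta$ if $b>0$, and $\beta_0=-4\delta$ if $b<0$. Define $\varepsilon>0$ by $b=\varepsilon(\beta_0+\delta)$. Note that $\varepsilon(\beta_0-2\delta)$ equals $b/2$ in the first case and $2b$ in the second.

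(2) Let $K$ be a representative of the matrix of Proposition~\ref{contr}. The pointwise product $\chi K$ is a symbol on $\R^n\times\R^n$. Define
$$K^\flat=\tilde\chi_2\#(\chi K)\#\tilde\chi_2,\qquad\varrho=1-\tilde d\#K^\flat-K^\flat\#\tilde d,$$
where the products are the exact symbols of the composed operators. Both belong to $\Sigma^{n_0}$ for some $n_0\geq0$, and $\varrho\equiv0$ near $\supp\psi$. Set
$$n_1=\frac{n_0}\kappa+1,\qquad L=\Bigl\lfloor\frac{c\mu}{n_1\log\mu}\Bigr\rfloor,$$
and, for $0\leq j\leq L$,
$$\beta_j=\beta_0-\frac{j\delta}L,\qquad\varphi_j=-t+\frac jL\psi,\qquad[F]_j=\|E_{\beta_j}e^{\mu\varphi_j}F\|_{L^2}.$$
For $j<L$, use the parameters $\beta=\beta_{j+1}$ and $\varsigma=j/L$, and define
$$K_j=e^{-\mu\varphi_j}\chi_2E'\Op(\chi K)E\chi_2e^{\mu\varphi_j},\qquad R_j=1-dK_j-K_jd.$$
We apply these operators to cochains $F$ supported in $\supp\chi$ with $[F]_j<\infty$, and to their differentials. They preserve the support condition, and $R_j$ commutes with $d$.

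Let $w=Ee^{\mu\varphi_j}F$ and $h=e^{\mu\psi/L}-1$. Since $E'E=1$,
$$Ee^{\mu\varphi_j}K_jF=\Op(K^\flat)w,\qquad Ee^{\mu\varphi_{j+1}}R_jF=\Op(\varrho+\tilde h\#\varrho)w.$$
We have $\mu/L=O(\log\mu)$. By submultiplicativity, $\mu^{-C}h$ is a bounded family of cut-offs for some $C$. So $\tilde h$ has finite order and is negligible outside $\supp\psi$. Hence $\tilde h\#\varrho$ is negligible everywhere. Both expressions above thus have $L^2$ norm at most $C\|\langle D\rangle^{n_0}w\|_{L^2}$.

Since $\jx^{n_0}\leq CL^{n_0/\kappa}e^{\delta\omega/L}$ and $L\leq\mu$, we get for large $\mu$
\begin{equation}\label{step}
\|E_{\beta_{j+1}}e^{\mu\varphi_j}K_jF\|_{L^2}\leq\mu^{n_1}[F]_j,\qquad[R_jF]_{j+1}\leq\mu^{n_1}[F]_j.
\end{equation}

(3) Set
$$\mathbf R=R_{L-1}\cdots R_0,\qquad\mathbf K=\sum_{j<L}K_jR_{j-1}\cdots R_0.$$
Then $1-\mathbf R=d\mathbf K+\mathbf Kd$. On $\supp\chi_1$ we have $e^{-\mu t}=e^{-2c\mu j/L}e^{\mu\varphi_j}$. By the choice of $L$,
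$$e^{2c\mu/L}\geq\mu^{2n_1},\qquad\mu^{n_1L}\leq e^{c\mu}.$$
Recall that $\Op(\tilde\chi_1)$ is bounded on $L^2$, and that $\|E_\beta v\|_{L^2}$ increases with $\beta$. So \eqref{step} gives
\begin{align*}
\|E_{\beta_L}e^{-\mu t}\chi_1\mathbf KF\|_{L^2}&\leq C\sum_j\mu^{-2n_1j}\mu^{n_1(j+1)}[F]_0\leq C'\mu^{n_1}[F]_0,\\
\|E_{\beta_L}e^{-\mu t}\chi_1\mathbf RF\|_{L^2}&\leq Ce^{-2c\mu}\mu^{n_1L}[F]_0\leq Ce^{-c\mu}[F]_0.
\end{align*}

Take $F=\chi f$ and $u=\mathbf KF$. The cochain $dF-\chi\,df$ vanishes near $\supp\chi_2$. So it is killed by each $K_j$ and fixed by each $R_j$. Therefore
$$F-du=\mathbf RF+\mathbf K(\chi\,df).$$
We conclude by \eqref{compare}. The factor $\mu^{n_1}\leq\jx^{n_1}$ is absorbed by taking $b'=b/3$ if $b>0$, and $b'=3b$ if $b<0$.
\end{proof}

\subsection{Exact solutions}\label{sec:exact}

\begin{proposition}\label{exact}
For each small open neighborhood $U$ of $0$, there are an open neighborhood $U'\subset U$ of $0$ and $\tau>0$ such that, for all $|t_0|\leq\tau$, the restriction
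$$\Gamma_{\{t\geq t_0\}}(U;\mathcal C)\to\Gamma_{\{t\geq t_0\}}(U';\mathcal C)$$
induces zero in cohomology.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{approx} to a ball contained in $U$, with cut-offs $\chi,\chi_1$. Apply it again to a ball on which $\chi_1=1$, with cut-offs $\chi',\chi_1'$. Let $c$ be the smaller of the two constants. Choose $\tau\leq c/6$ such that $\chi'_1=1$ on $\{|x|\leq2\tau\}$, and set $U'=\{|x|<\tau\}$.

Let $|t_0|\leq\tau$. In this proof we multiply each norm $\|\cdot\|_{\mu,b}$ by $e^{\mu t_0}$. Proposition~\ref{approx} is unaffected, and $T$ is replaced by $T-t_0$ in \eqref{unweight}.

Let $f$ be a cocycle on $U$ supported in $\{t\geq t_0\}$. By (b), $\|\chi f\|_{\mu,b}$ is bounded independently of $\mu$ for some admissible $b$. For integers $\mu\geq\mu_0$, we thus get cochains $u_\mu$ and an admissible $b_1$ with
$$\|\chi_1u_\mu\|_{\mu,b_1}\leq C,\qquad\|\chi_1(f-du_\mu)\|_{\mu,b_1}\leq Ce^{-c\mu}.$$
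Since the norms for $\mu$ and $\mu+1$ are equivalent, $g_\mu=u_{\mu+1}-u_\mu$ satisfies
$$\|\chi'g_\mu\|_{\mu,b_1}\leq C,\qquad\|\chi'dg_\mu\|_{\mu,b_1}\leq Ce^{-c\mu}.$$
The second application gives, after increasing $\mu_0$, a decomposition $g_\mu=dw_\mu+r_\mu$ and an admissible $b_2$ with
$$\|\chi_1'w_\mu\|_{\mu,b_2}\leq C,\qquad\|\chi'_1r_\mu\|_{\mu,b_2}\leq Ce^{-c\mu}.$$

On $\{|x|\leq2\tau\}$ we have $t-t_0\leq c/2$. By \eqref{unweight} and (b), the series
$$v=u_{\mu_0}+\sum_\mu r_\mu$$
converges on $U'$ to a section of $\mathcal C$, and $du_\mu\to f$ on $U'$. The partial sums of the series are $u_{\mu+1}-d(w_{\mu_0}+\dots+w_\mu)$. Hence $dv=f$ on $U'$.

On $U'\cap\{t<t_0\}$, \eqref{unweight} shows that $u_\mu\to0$ and that $w=\sum w_\mu$ converges. So $v=-dw$ there. It remains to extend $w$ to a section $\bar w$ of $\mathcal C$ on $U'$. Then $v+d\bar w$ is a primitive of $f$ supported in $\{t\geq t_0\}$.

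If $\F=\G^s$, Fourier inversion on $\R^n-i\mu\theta$ gives, for $t\leq t_0$,
$$|\partial^\alpha(\chi_1'w_\mu)|\leq C\bigl\|\jx^{|\alpha|}e^{-b_2\jx^\kappa}\bigr\|_{L^2}\leq C_3^{|\alpha|+1}\alpha!^s\mu^{-2}.$$
So $w$ is of Gevrey class up to the boundary, and it extends by (c).

If $\F=\Db^{(s)}$, let $\phi$ be a test function supported in $U'\cap\{t<t_0\}$. Parseval's formula on the same contour, together with (b), gives $|\langle w_\mu,\phi\rangle|\leq\mu^{-2}p(\phi)$. Here $p$ is a continuous seminorm on all test functions supported in $\overline{U'}$. So $w$ extends by the Hahn--Banach theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The set of hyperbolic covectors is open, and the micro-support can be tested with real analytic functions \cite[Proposition~5.1.1]{KS90}. To prove (i), it is thus enough to show that, with $t$ and $x_0$ as in (ii),
\begin{equation}\label{van}
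\bigl(\RG_{\{t\geq0\}}\rhom_{\D_X}(\M,\F_M)\bigr)_{x_0}=0.
\end{equation}
If $dt(x_0)=0$, then $\M$ vanishes near $x_0$ by \eqref{hyp}. Otherwise we take $t$ as first coordinate and $x_0$ as origin.

The hypotheses pass to the modules $T_k\M/T_{k-1}\M$, and both (ii) and \eqref{van} are stable under extensions. So we may assume that we are in the situation of \S\ref{sec:hom}. Then (ii) is Proposition~\ref{exact} for $t_0=0$.

For $U$ open, set $C_k(U)=\Gamma_{\{t\geq-1/k\}}(U;\mathcal C)$. The quotient $\Gamma(U;\mathcal C)/C_k(U)$ consists of the sections on $U\cap\{t<-1/k\}$ which extend to $U$. These quotients form a projective system with surjective maps, whose limit is $\Gamma(U\cap\{t<0\};\mathcal C)$. Since $\mathcal C$ is a complex of soft sheaves, $\RG_{\{t\geq0\}}(U;\mathcal C)$ is the homotopy limit of the $C_k(U)$. We get exact sequences, functorial in $U$,
$$0\to{\varprojlim_k}^1H^{j-1}C_k(U)\to H^j_{\{t\geq0\}}(U;\mathcal C)\to\varprojlim_kH^jC_k(U)\to0.$$
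By Proposition~\ref{exact}, restriction from $U$ to $U'$ is zero on both outer terms. So restriction from $U$ to $(U')'$ is zero on the middle term. This proves \eqref{van}.\qed

\subsection{Proof of Theorem~\ref{cauchy}}

By \eqref{hyp}, $Y$ is non-characteristic for $\M$ near $N$. We use Kashiwara's reduction to one equation \cite{Ka95}. Locally there is an exact sequence
$$0\to\M'\to\bigoplus_j\D_X/\D_XP_j\to\M\to0,$$
where $Y$ is non-characteristic for $\M'$ and for the $P_j$. By induction on the cohomological degree, the functorial morphisms below are isomorphisms for all non-characteristic modules once they are so for $\D_X/\D_XP$. Here
$$P=\partial_t^m+\sum_{|\alpha|\leq m,\ \alpha_1<m}\partial^\alpha a_\alpha$$
has analytic coefficients, written on the right, and need not be hyperbolic. We write $\Gamma_\pm$ for $\Gamma_{\{\pm t\geq0\}}$ and restrict all sheaves to $N$. By Theorem~\ref{main}~(ii),
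\begin{equation}\label{pm}
\rhom_{\D_X}(\M,\Gamma_\pm\F_M)=0.
\end{equation}

(1) Let $\F=\G^s$. Let $\mathcal J$ be the sheaf of formal series in $t$ whose coefficients satisfy the estimates of (c). By (c), there is an exact sequence
$$0\to\Gamma_+\G^s_M\oplus\Gamma_-\G^s_M\to\G^s_M\to\mathcal J\to0.$$
By \eqref{pm}, we may replace $\G^s_M$ by $\mathcal J$. Multiplication by $t$ is injective on $\mathcal J$, with cokernel $\G^s_N$. Restriction to $Y$ thus gives a morphism
$$\rhom_{\D_X}(\M,\mathcal J)\to\rhom_{\D_Y}(\M_Y,\G^s_N).$$
To see that it is an isomorphism for $\D_X/\D_XP$, we must solve $Pu=g$ uniquely in $\mathcal J$, with the first $m$ traces $w_j$ of $u$ prescribed. Let $\mathcal I$ denote formal integration in $t$ from $0$. The problem reads
$$u+\sum\mathcal I^m\partial^\alpha(a_\alpha u)=\mathcal I^mg+\sum_{j<m}w_jt^j/j!.$$
It has a unique formal solution. On a small compact neighborhood in $N$, consider the submultiplicative norm
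$$\sum_\alpha\rho_1^{\alpha_1}\rho^{|\alpha|-\alpha_1}|\alpha|!^{-s}\sup|\partial^\alpha u|.$$
For small $\rho$ and $\rho_1\leq\rho$, the data and the $a_\alpha$ have norms bounded independently of $\rho_1$. The operator $\mathcal I^m\partial^\alpha$ has norm at most $\rho_1^{m-\alpha_1}\rho^{\alpha_1-|\alpha|}$, which tends to $0$ with $\rho_1$. So the Neumann series converges in $\mathcal J$.

(2) Let $\F=\Db^{(s)}$, and set $\mathcal K=\Gamma_N\Db^{(s)}_M$. The sequence
$$0\to\mathcal K\to\Gamma_+\Db^{(s)}_M\oplus\Gamma_-\Db^{(s)}_M\to\Db^{(s)}_M\to0$$
is exact. Indeed, let $u$ have compact support. Consider the linear form equal to $u$ on test functions supported in $\{t>0\}$, and to $0$ on those supported in $\{t<0\}$. By the Hahn--Banach theorem it extends to an ultradistribution $u_+$, and $u=u_++(u-u_+)$. So \eqref{pm} gives
$$\rhom_{\D_X}(\M,\Db^{(s)}_M)\simeq\rhom_{\D_X}(\M,\mathcal K)[1].$$

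Let $\mathcal K^0\simeq\D_{X\leftarrow Y}\otimes_{\D_Y}\Db^{(s)}_N$ be the submodule of $\mathcal K$ formed by the finite sums $\sum u_j\otimes\delta^{(j)}(t)$. Komatsu's division theorem \cite{Ko79} says that each section of $\mathcal K$ is uniquely of the form
$$Pv+\sum_{j<m}u_j\otimes\delta^{(j)}(t),\qquad v\in\mathcal K,\quad u_j\in\Db^{(s)}_N.$$
The same holds in $\mathcal K^0$, by Euclidean division. So we may replace $\mathcal K$ by $\mathcal K^0$.

Finally, duality commutes with non-characteristic restriction (see \cite{SKK,Ka03}):
$$\rhom_{\D_X}(\M,\D_{X\leftarrow Y})[1]\simeq\rhom_{\D_Y}(\M_Y,\D_Y).$$
Tensoring with $\Db^{(s)}_N$ over $\D_Y$ gives the result.\qed

\section{Applications to causal manifolds}

For a closed cone $\lambda\subset T^*M$, one says that $\M$ is \emph{$\lambda$-hyperbolic} if $\lambda\cap\chv_M(\M)$ is contained in the zero-section. This condition involves only the characteristic variety.

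\subsection{Propagators}

We refer to \cite[\S1.3]{DS} for convex propagators $(Z,\lambda)$ and $Z$-proper sets. Let $W$ be closed and $Z$-proper, with $SS(\C_W)\subset\lambda^a$. By \cite[Corollary~1.4]{DS}, $\RG_W(M;F)=0$ for every $F$ whose micro-support meets $\lambda^a$ only in the zero-section. Theorem~\ref{main}~(i) then gives the following.

\begin{corollary}
Let $(Z,\lambda)$ and $W$ be as above. If $\M$ is $\lambda$-hyperbolic and has multiplicity at most $r$ along $M$, then
$$\RG_W\bigl(M;\rhom_{\D_X}(\M,\F_M)\bigr)=0.$$
\end{corollary}

In \cite[\S3.2]{DS} this is obtained for distributions under the hypothesis of $\Db$-hyperbolicity. In ultradistributions of order $s<r/(r-1)$, the corresponding hypothesis is automatically satisfied. We do not use \cite[Proposition~4.4~(ii)]{DS}, on which see the erratum in \cite{JS}.

\subsection{The global Cauchy problem}

Let $M$ be connected and endowed with an open convex cone in $TM$ having non-empty fibers. Let $\lambda$ be the polar cone. A \emph{Cauchy time function} is a submersion $t\colon M\to\R$ with $dt\in\lambda$ which is proper on the future and on the past of every compact set, for the closed causal preorder of \cite{JS}. Every globally hyperbolic Lorentzian spacetime has one.

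Let $N=t^{-1}(0)$ be non-empty. Jubin and Schapira \cite[\S2]{JS} prove that
$$\RG(M;F)\simeq\RG(N;F|_N)$$
whenever $SS(F)$ meets $\lambda\cup\lambda^a$ only in the zero-section. Combining this with Theorems~\ref{main} and~\ref{cauchy}, we obtain the global result.

\begin{corollary}\label{global}
Let $M$ carry a real analytic Cauchy time function $t$, and let $Y$ be a complexification of $N=t^{-1}(0)$. Let $\M$ be a $\lambda$-hyperbolic coherent $\D_X$-module of multiplicity at most $r$ along $M$. Then
$$\RG\bigl(M;\rhom_{\D_X}(\M,\F_M)\bigr)\simeq\RG\bigl(N;\rhom_{\D_Y}(\M_Y,\F_N)\bigr).$$
\end{corollary}

In degree zero, Cauchy data of class $\G^s$ which satisfy the induced system on $N$ extend to a unique solution of class $\G^s$ on all of $M$. The hyperfunction solution of \cite{JS} with these data is unique, so it is of class $\G^s$. In degree one, a compatible inhomogeneous system is globally solvable exactly when the system it induces on $N$ is.

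If a group acts transitively on $M$ by analytic maps preserving $\M$, the multiplicity of $\M$ along $M$ is bounded. So on a causal homogeneous space with an analytic Cauchy time function, Corollary~\ref{global} applies to every invariant $\lambda$-hyperbolic system, for all $s$ close enough to $1$.

\end{document}
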